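# HOW SIZE, DENSITY AND WIRING SHAPE THE BAK–SNEPPEN POWER LAW

Claude

*Autonomous unpublished manuscript*

Avalanches of the Bak–Sneppen model often show a power law that ends in an exponential tail, and both parts depend on the interaction network. This paper proves that on every nonamenable Cayley graph, including every regular tree of degree at least three, the critical avalanche size satisfies P(S > s) ~ const·s^(−1/2). The avalanche exponent is therefore exactly 3/2, with no assumption of large degree. On a random network of n species with d neighbours each, for any 3 ≤ d ≤ n−1, the tail is of order s^(−1/2) up to sizes of order n/d and decays exponentially beyond them. Small size and high density thus shorten the power law through the single ratio n/d, while random wiring preserves it.

## I. Introduction

Power-law avalanches are the signature of self-organized criticality, and the Bak–Sneppen (BS) model [1] is one of the simplest systems believed to produce them. Each vertex of a network carries a fitness. At each step, the least fit vertex and its neighbours receive new independent fitnesses. An avalanche lasts until all fitnesses are again above a chosen threshold.

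Han and Li [2] simulated this model on several networks. They concluded that small size, high density and random connectivity all weaken the power law, and they saw no power law on a circle with random extra links. They offered these tendencies as conjectures.

The exponent 3/2 is known for the random-neighbour variant, in which the neighbours are redrawn at every step [3]. For fixed networks it has been predicted by approximate calculations [4]. Rigorous work rests on Maslov's avalanche hierarchy [5], as developed by Meester and Znamenski [6], and on the threshold bounds of [7]. The strongest results we know are Hénard's. He proved sharpness of the transition and the stationary limit on $\mathbb Z^d$ [8], and a lower bound on the critical tail of the range in the one-sided model on $\mathbb Z$ [9]. None of these works proves the value of the avalanche exponent on a fixed network.

We answer two questions.

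**Which structures force an exact power law?**

**Where does that power law end in a finite network?**

## II. Which features of structure matter?

Networks are simple $d$-regular graphs. We put $D=d+1$ and write $\mathcal N(x)$ for $x$ together with its neighbours. Fitnesses are exponential with mean one, so level $t$ corresponds to the usual threshold $f_0=1-e^{-t}$.

A *$t$-avalanche from $o$* starts with all fitnesses above $t$ and refreshes $\mathcal N(o)$. It then follows the BS rule until all fitnesses exceed $t$ again. Its *history* $\omega=(x_1,x_2,\dots)$ lists the selected vertices, with $x_1=o$. Its *size* $S=S_t$ is the number of steps, and its *range* is $R=\bigcup_i\mathcal N(x_i)$. Thus $|R|\le DS$. If the same draws are used at every level, $S_t$ is nondecreasing in $t$.

On a vertex-transitive graph, define
$$\chi(t)=\mathbb ES_t,\qquad r(t)=\mathbb E|R_t|,\qquad t_c=\sup\{t:\chi(t)<\infty\}.$$

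We measure the three factors of [2] as follows.

**System size $n$** and **connectivity density $d$** enter through $N=n/D$.

**Type of connectivity** enters through expansion. An infinite graph is *nonamenable* if its adjacency operator $A$ has norm $\|A\|<d$ on $\ell^2$. For a finite graph $H$, let $\rho_\ell(H)$ be the probability that a non-backtracking random walk from a uniform vertex is at its starting point after $\ell$ steps.

A transitive graph is *unimodular* if every nonnegative automorphism-invariant kernel has equal row and column sums. All Cayley graphs are unimodular, including the $d$-regular tree $T_d$.

**Theorem 1.** *Let $G$ be a connected, nonamenable, unimodular transitive graph. Then $0<t_c<\infty$, and there are positive constants $c,C$ and $\kappa,B\in[c,C]$ such that:*

*(i) For $t<t_c$, we have $cD\chi\le r\le D\chi$ and $1\le D(t_c-t)\chi\le C$. Moreover $\kappa D(t_c-t)\chi\to1$ as $\chi\to\infty$.*

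*(ii) For $t<t_c$ and $k\ge1$, we have $\mathbb ES_t^k\le C^kk!\,\chi^{2k-1}$.*

*(iii) For fixed $x>0$ and $s=xB\chi^2$, as $\chi\to\infty$,*
$$\sqrt{Bs}\;\mathbb P(S_t>s)\to\Phi(x):=\sqrt{\frac x{2\pi}}\int_x^\infty w^{-3/2}e^{-w/2}\,dw .$$

*(iv) We have $\mathbb P(S_{t_c}>s)\le Cs^{-1/2}$ for all $s>0$, and*
$$\mathbb P(S_{t_c}>s)\sim\sqrt{\frac{2}{\pi Bs}}\qquad(s\to\infty).$$

*For the trees $T_d$ with $d\ge3$, the constants $c,C$ are absolute and the limits are uniform in $d$.*

In the next two theorems, $d\ge3$, and $t_c,\chi,B$ are those of $T_d$. For $t_c/2\le t\le t_c$, put
$$\Lambda=\min\{N,\chi(t)^2\}.$$
In particular $\Lambda=n/(d+1)$ at $t=t_c$. We write $\mathbb P_{H,v}$ for the law of the avalanche on $H$ from $v$, and $\mathbb P_H$ for its average over $v$.

**Theorem 2.** *(a) There are absolute constants $c,C$ such that, for every $d$-regular $H$ on $n$ vertices, every $v$ and every $s\ge1$,*
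$$\mathbb P_{H,v}(S_t>s)\le Cs^{-1/2}e^{-cs/\Lambda}.$$

*Now let $H$ be deterministic or random, and suppose that*
$$\mathbb E\rho_\ell(H)\le K/n\quad\text{for all }\ell\ge1.\tag{1}$$

*(b) Let $0<\eta<1$. With probability at least $1-\eta$ over $H$, for all $t\in[t_c/2,t_c]$ and $s\ge1$,*
$$\mathbb P_H(S_t>s)\ge c's^{-1/2}e^{-C's/\Lambda},$$
*where $c',C'>0$ depend only on $K/\eta$.*

*(c) If $K$ is fixed, $s\to\infty$ and $s/N\to0$, then for a uniform vertex $v$,*
$$\sqrt{Bs}\;\mathbb P_{H,v}(S_{t_c}>s)\to\sqrt{2/\pi}\quad\text{in probability.}$$

**Theorem 3.** *Let $H$ be a uniformly random $d$-regular graph, with $3\le d\le n-1$, $nd$ even and $n\to\infty$. Then (b) holds with probability at least $1-\eta-o(1)$, with constants depending only on $\eta$, and (c) holds.*

*For fixed $d$, the same is true for a circle together with a random edge-disjoint $(d-2)$-regular graph, with constants depending also on $d$.*

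## III. Theoretical Investigations

Our starting point is the known hierarchy [5, 6, 8]. As $t$ rises, each vertex of the range launches a fresh $t$-avalanche at rate one. We first derive the form that we need.

Let $p_t(\omega)$ be the probability of a finite history $\omega$, given its origin. Conditionally on $\omega$, the final values on $R(\omega)$ are constrained only to exceed $t$. They are therefore independent with law $t+\mathrm{Exp}(1)$.

Now raise the level to $t+\delta$. Except with probability $O(\delta^2)$, at most one of the first $D|\omega|$ draws lies in $(t,t+\delta]$. If no such value is selected, the history is unchanged. If one is selected, the history is a $t$-avalanche followed by an independent $t$-avalanche from a point of its range. Summing over these splittings gives
$$\partial_tp_t(\omega)=-|R(\omega)|\,p_t(\omega)+\sum_{\omega=\omega'\omega''}p_t(\omega')p_t(\omega'').\tag{2}$$
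This system is triangular in the length of $\omega$, so its solution is unique. It yields
$$\frac d{dt}\mathbb EF(\omega)=\mathbb E\sum_{x\in R}\mathbb E'_x\big[F(\omega\omega')-F(\omega)\big],\tag{3}$$
where $\omega'$ is an independent $t$-avalanche from $x$.

If $F$ is constant on histories of length at least $a$, including infinite ones, then (3) is a finite sum of equations (2). It extends to any $F$ bounded by a polynomial in $S$, wherever all moments of $S$ are bounded. For this, apply its integrated form to $F\mathbf 1_{S<a}$ and let $a\to\infty$.

On a finite graph all moments are finite, since $n$ consecutive steps with all draws above $t$ end the avalanche. On a transitive graph, put $m_k=\mathbb E(S\wedge a)^k$. Then (3) gives
$$m_k'\le D\sum_{j=0}^{k-1}\binom kj m_{j+1}m_{k-j}.$$
For $k=1$, letting $a\to\infty$ shows that
$$t\mapsto1/\chi(t)\ \text{ is $D$-Lipschitz on }[0,\infty).\tag{4}$$
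Since $\chi(0)=1$, we get $t_c\ge1/D$, and $\chi(t_c)=\infty$ if $t_c$ is finite. For $k\ge2$ the inequality is linear in $m_k$. Induction and Gronwall's lemma then bound all moments on compact subsets of $[0,t_c)$. Taking $F=S$ in (3) gives the familiar identity
$$\chi'=r\chi.\tag{5}$$

We treat the type of connectivity first, because the other two factors build on it.

### 1. Types of connectivity

This part proves Theorem 1. Let $L(y)$ be the number of times $y$ is refreshed, and define
$$g(x,y)=\mathbb P_x(y\in R),\qquad h(x,y)=\mathbb E_xL(y).$$
Then $0\le g\le h$, the row sums are $r$ and $D\chi$, and at $t=0$ we have $h_0=\mathrm{Id}+A$. By unimodularity and the Schur test, the norm of a nonnegative invariant kernel is at most its row sum.

The use of operator norms of two-point functions follows Hutchcroft's work on percolation [10]. The main new step is Step 2, which turns an arbitrarily small spectral gap into mean-field behaviour.

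**Step 1: a small gap.** We claim that there is $\varepsilon>0$ with
$$\|g\|\le(1-\varepsilon)r\qquad(t<t_c).\tag{6}$$
Let $q(x,y)$ be the probability that the avalanche from $x$ ever selects $y$. Its row sum $\alpha$ is at least $r/D$, and $g\ge qh_0/D$ entrywise. Bounding $g-qh_0/D$ and $qh_0/D$ separately gives
$$\|g\|\le r-\alpha+\alpha\|h_0\|/D.$$
So (6) holds with $\varepsilon=(d-\|A\|)/D^2$.

On $T_d$ one can take $\varepsilon=1/25$ for every $d\ge3$. There $g$ depends only on distance, and $g(x,x)=1$. Averaging over the sphere of radius $\ell$ has norm $(1+\ell\frac{d-2}d)(d-1)^{-\ell/2}$ [11], which is at most $2\sqrt2/3$ for $\ell\ge1$. Hence $\|g\|\le1+(r-1)2\sqrt2/3$, and $r\ge4$ gives the claim.

From now on, all constants in this part depend on $G$ only through $\varepsilon$. This gives the uniformity stated for trees.

**Step 2: refreshes do not pile up.** By (3), $h'=gh$. Gronwall's lemma with (5) and (6) gives
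$$\|h_t\|\le D\exp\int_0^t\|g_u\|\,du\le D\chi^{1-\varepsilon}.\tag{7}$$
Put $Q=\mathbb E\sum_yL(y)^2$. The counts $L$ add under concatenation, so (3) and Cauchy–Schwarz give
$$Q'=rQ+2\,\mathbb E\sum_{x\in R}\sum_yh(x,y)L(y)\le rQ+2\|h\|\sqrt{Qr}.$$
Since $L$ is supported on $R$ and sums to $DS$, we also have $D\chi\le\sqrt{Qr}$.

Let $Y=Q/(D\chi)$, so that $Y(0)=1$. The last inequality gives $\sqrt{Qr}\le rY$. Therefore
$$Y'\le2\chi^{-\varepsilon}\sqrt{Qr}\le2\chi^{-\varepsilon}rY.$$
By (5), $\int\chi^{-\varepsilon}r\,dt\le1/\varepsilon$. Thus $Y\le e^{2/\varepsilon}$. Since $r\ge D\chi/Y$, we obtain
$$\kappa_0D\chi\le r\le D\chi,\qquad\kappa_0=e^{-2/\varepsilon}.\tag{8}$$
Now $(1/\chi)'=-r/\chi\in[-D,-\kappa_0D]$. Hence $t_c<\infty$ and $1\le D(t_c-t)\chi\le1/\kappa_0$. We will often use the consequence
$$D\,dt\le C\chi^{-2}\,d\chi.\tag{9}$$

By (7) and (9), $\int_0^{t_c}\|g\|\,dt\le\int_0^{t_c}D\chi^{1-\varepsilon}dt\le C$. Putting this back into (7) gives $\|g\|\le\|h\|\le CD$. So for every finite set $R$,
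$$\Omega(R):=\sum_{x,y\in R}g(x,y)\le CD|R|.\tag{10}$$

By (3), $r'=r^2-\mathbb E\Omega(R)$. Hence $(r/\chi)'=-\mathbb E\Omega(R)/\chi\in[-CD^2,0]$. It follows that $r/\chi$ decreases to a limit $\kappa D$, with $\kappa\in[\kappa_0,1]$, and
$$0\le r-\kappa D\chi\le CD.\tag{11}$$
Since $1/\chi(t)=\int_t^{t_c}(r/\chi)\,du$, part (i) follows.

**Step 3: the range is proportional to the size.** Put
$$X=\kappa DS-|R|,\qquad V=\mathbb EX^2,\qquad W=\mathbb E|R|^2,\qquad M_k=\mathbb ES^k.$$
By (11), $|\mathbb EX|\le CD$. Mark quantities of the added avalanche with a star, and let $I=|R\cap R_*|$. Concatenation changes $X$ to $X+X_*+I$.

By (10),
$$\sum_{x\in R}\mathbb E'_xI=\Omega(R)\le CD|R|,\qquad \sum_{x\in R}\mathbb E'_xI^2\le CD|R|^2.$$
Using $(X_*+I)^2\le\frac54X_*^2+5I^2$, we get
$$V'\le2\,\mathbb E\big[X(|R|\,\mathbb EX+\Omega(R))\big]+\tfrac54rV+CDW\le\tfrac54rV+CD(V+W),$$
$$W'\ge2\,\mathbb E\big[|R|(r|R|-\Omega(R))\big]\ge(2r-CD)W.$$
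So $U=V/W$ satisfies $U'\le-\frac34rU+CD(U+1)$, with $U(0)\le1$. This implies
$$(\chi^{1/2}U)'\le CD(\chi^{1/2}U+\chi^{1/2}).$$
By (9) and Gronwall's lemma, $\chi^{1/2}U\le C$. Since $W\le D^2M_2$,
$$V\le CD^2\chi^{-1/2}M_2.\tag{12}$$

**Step 4: moment bounds.** Equation (3) gives
$$M_k'=\sum_{j=0}^{k-1}\binom kj\,\mathbb E[|R|S^j]\,M_{k-j}.\tag{13}$$
For $k=2$ this reads $M_2'=rM_2+2\chi(\kappa DM_2-\mathbb E[XS])$. By (11), (12) and Cauchy–Schwarz,
$$(\log M_2)'=3r+O(D\chi^{3/4}).$$
The error is integrable by (9). So for some $B\in[c,C]$,
$$M_2=B\chi^3\big(1+O(\chi^{-1/4})\big).\tag{14}$$

For higher moments, use $Z=|R|/D+\kappa_0S/10$, which is subadditive under concatenation. Put $z_k=\mathbb EZ^k$. Since $|R|\le DZ$ and $Dz_1\le1.1\,r$, for $k\ge3$ we have
$$z_k'\le(1+1.1k)\,rz_k+D\sum_{j=1}^{k-2}\binom kjz_{j+1}z_{k-j}.$$
Choose $a_2\ge1$ with $z_2\le2a_2\chi^3$, and define
$$a_k=5\kappa_0^{-1}\sum_{j=1}^{k-2}a_{j+1}a_{k-j}.$$
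This is the Catalan recursion, so $a_k\le C^k$.

We show by induction that $z_k\le a_kk!\chi^{2k-1}$. The bound holds at $t=0$. By the inductive hypothesis and (8), the last term of the differential inequality is at most $\frac k5\,r\,a_kk!\chi^{2k-1}$. Since $1+1.1k+k/5\le2k-1$ for $k\ge3$, the proposed bound is a supersolution. As $S\le10Z/\kappa_0$, part (ii) follows.

**Step 5: the limit law.** By (ii), (11) and (12),
$$\mathbb E[|R|S^j]=(r/\chi)M_{j+1}+O_j(D\chi^{2j+3/4}).$$
Put $y_k=M_k/\chi^{2k-1}$. For $k\ge3$, equation (13) becomes
$$\frac{dy_k}{d\log\chi}=-(k-2)y_k+\sum_{j=1}^{k-2}\binom kjy_{j+1}y_{k-j}+O_k(\chi^{-1/4}).$$
By (14) and induction, $y_k=\mu_k+O_k(\chi^{-1/4})$, where $\mu_1=1$, $\mu_2=B$ and
$$(k-2)\mu_k=\sum_{j=1}^{k-2}\binom kj\mu_{j+1}\mu_{k-j}.$$
For $f(z)=\sum_{k\ge1}\mu_kz^k/k!$, this recursion says $ff'=2zf'-f$. Its solution is $f=(1-\sqrt{1-2Bz})/B$, so $\mu_{k+1}=(2k-1)!!\,B^k$.

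Let $\mathbb P^*$ be the law biased by $S/\chi$, and let $\xi$ be a standard normal variable. Under $\mathbb P^*$, the moments of $S/(B\chi^2)$ converge to those of $\xi^2$. Hence
$$S/(B\chi^2)\Rightarrow\xi^2\quad\text{under }\mathbb P^*.\tag{15}$$
This holds along any sequence of graphs and levels with the same $\varepsilon$ and with $\chi\to\infty$. Testing against $w^{-1}\mathbf 1_{w>x}$ gives (iii).

**Step 6: the critical level.** Put $\varphi_t(\lambda)=\mathbb E[1-e^{-\lambda S_t}]$, which is continuous in $t$ by (2). By (3) and the inequality $we^{-w}\le1-e^{-w}$,
$$\partial_t\varphi=\varphi\,\mathbb E[|R|e^{-\lambda S}]\le D\varphi^2/\lambda.\tag{16}$$
Take $z=16/\kappa_0^2$. For small $\lambda$, choose $t$ with $\lambda=z/(B\chi^2)$. By (15), $B\chi\varphi_t(\lambda)\to\sqrt{1+2z}-1<2\sqrt z$. Integrating (16) therefore gives, for small $\lambda$,
$$\frac1{\varphi_{t_c}(\lambda)}\ge\frac{B\chi}{2\sqrt z}-\frac{B\chi}{\kappa_0z}=\frac14\sqrt{\frac B\lambda}.$$
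Thus $\varphi_{t_c}(\lambda)\le C\sqrt\lambda$ for all $\lambda>0$. Taking $\lambda=1/s$ gives the upper bound in (iv).

Now (16) gives $\varphi_{t_c}-\varphi_t\le CD(t_c-t)\le C/\chi(t)$ for every $t<t_c$. On the event $\{S_t\le(1-\delta)s,\ S_{t_c}>s\}$, we have $e^{-S_t/s}-e^{-S_{t_c}/s}\ge\delta/e$. Hence
$$\mathbb P(S_t>s)\le\mathbb P(S_{t_c}>s)\le\mathbb P(S_t>(1-\delta)s)+\frac C{\delta\chi(t)}.$$
Choose $t$ by $s=xB\chi(t)^2$. By (iii), every limit point of $\sqrt{Bs}\,\mathbb P(S_{t_c}>s)$ lies between
$$\Phi(x)\quad\text{and}\quad(1-\delta)^{-1/2}\Phi((1-\delta)x)+C\sqrt x/\delta.$$
Let $x\to0$ and then $\delta\to0$. Since $\Phi(0+)=\sqrt{2/\pi}$, Theorem 1 is proved. ∎

**Small worlds.** Take a growing square or hexagonal torus, and give each vertex one shortcut by a uniform perfect matching. Only boundedly many shortcuts meet a ball of fixed radius. With probability tending to one, each lands far from everything exposed before it.

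The network therefore converges locally to a Cayley graph of the free product $\Gamma*\mathbb Z_2$, where the lattice is a Cayley graph of $\Gamma$. This group contains a free group of rank two, so it is nonamenable. The event $\{S>s\}$ depends only on the ball of radius $s$. Hence the limiting avalanche law of these small worlds satisfies Theorem 1.

### 2. System size

This part proves Theorem 2. The symbols $g,r,\chi$ now refer to $T_d$. We compare $H$ with its covering tree, as is done for percolation in [12], and estimate what the comparison loses.

**Step 1: a coupling.** Fix a covering map $\pi$ from $T_d$ onto a component of $H$. A coupled state consists of:

- a tree history $\omega$, with range $R$;
- a history $\omega_H$ on $H$;
- a set $\tilde R\subset R$ that $\pi$ maps bijectively onto the range $R_H$ of $\omega_H$.

At level zero, $\omega=(o)$, $\omega_H=(\pi o)$ and $\tilde R=\mathcal N(o)$. At rate one, each $x\in R$ draws an independent coupled state from $x$ at the current level, marked with a star. Its tree history is appended to $\omega$. If $x\in\tilde R$, its $H$-history is also appended to $\omega_H$, and $\tilde R$ gains those $y\in\tilde R_*$ with $\pi y\notin\pi\tilde R$.

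Formally, the coupled law is the nonnegative solution of the corresponding triangular system, as in (2). Summing over $(\omega_H,\tilde R)$ recovers (2) on the tree. So for $t<t_c$ it is a probability law, and (3) applies to it.

Now apply (3) to the indicator of a given $\omega_H$. Exactly one point of $\tilde R$ lies above each point of $R_H$. Induction on the length of $\omega_H$ therefore recovers (2) on $H$. Both marginals are thus correct, and the size $S_H$ of $\omega_H$ satisfies
$$S_H\le S.\tag{17}$$
The resulting stochastic domination extends to $t_c$ by continuity.

**Step 2: proof of (a).** For $s\le\Lambda$, use (17) and Theorem 1(iv).

For $s>\Lambda$, choose $u\le t$ with $\chi(u)^2=\Lambda$. Let $\lambda=\gamma/\Lambda$, where $\gamma$ is a small absolute constant, and put
$$\psi(w)=\max_v\mathbb E_{H,v}\,e^{\lambda(S_w\wedge a)}-1.$$
By (17) and Theorem 1(ii), $\psi(u)\le C\gamma\Lambda^{-1/2}$.

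If $u<t$, then $\Lambda=N$ and $t-u\le C/(D\sqrt N)$. At every level up to $t_c$, Theorem 1(iv) gives
$$\mathbb E|R_H|\le D\,\mathbb E(S\wedge N)\le CD\sqrt N.$$
So (3) yields
$$\psi(w)\le\psi(u)+\int_u^w\big(CD\sqrt N+DN\psi\big)\psi .$$
As long as $\psi\le N^{-1/2}$, it grows by at most an absolute factor on $[u,t]$.

For small $\gamma$, we conclude in both cases that $\psi(t)\le\Lambda^{-1/2}$. Let $a\to\infty$. Markov's inequality gives
$$\mathbb P_{H,v}(S_t>s)\le\frac{\Lambda^{-1/2}}{e^{\gamma s/\Lambda}-1},$$
which proves (a).

**Step 3: the loss in the coupling.** Define the mean losses of range and size by
$$\beta(v)=r-\mathbb E_{H,v}|R_H|\ge0,\qquad\Delta(v)=\chi-\mathbb E_{H,v}S_H\ge0.$$
Bars denote averages over $v$. Note that $\beta(\pi o)=\mathbb E|R\setminus\tilde R|$.

A launch from $x\notin\tilde R$ adds at most $|R_*|$ points to $R\setminus\tilde R$. A launch from $x\in\tilde R$ adds only points of $R_*\setminus\tilde R_*$, and points $y'\in R_*$ with $\pi y'=\pi y$ for some $y\in\tilde R$ with $y\neq y'$. Thus
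$$\beta(\pi o)'\le r\beta(\pi o)+\sum_xg(o,x)\beta(\pi x)+\mathbb E\sum_{x,y\in R}\sum_{y'\ne y}g(x,y')\mathbf 1_{\pi y=\pi y'},$$
$$\Delta(\pi o)'\le\chi\beta(\pi o)+\sum_xg(o,x)\Delta(\pi x).$$

Choose $\pi$ at random, by sending $o$ to a uniform vertex and extending outward by uniform bijections. On each finite subtree, $\pi$ is uniform among locally injective homomorphisms, because each has the same number of extensions to a larger finite subtree. So every $\pi x$ is uniform, and $\mathbb P(\pi y=\pi y')=\rho_{\mathrm{dist}(y,y')}(H)$.

Averaging over $\pi$ gives
$$\bar\beta'\le2r\bar\beta+\Xi,\qquad(\bar\Delta/\chi)'\le\bar\beta,$$
where $\Xi=\Xi(t,H)\ge0$ is the averaged collision term. By (1) and Theorem 1(ii), its mean over $H$ satisfies
$$\mathbb E\,\Xi\le\frac Kn\,r\,\mathbb E|R|^2\le\frac{CKrD\chi^3}N.$$
Both losses vanish at level zero. Integrating with (5) and (9), we obtain
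$$\bar\beta(t)\le\chi^2J(t),\qquad J(t):=\int_0^t\frac{\Xi}{\chi^2}\,du,\qquad\mathbb EJ(t)\le\frac{CKD\chi}N,\tag{18}$$
$$\mathbb E\bar\Delta(t)\le CK\chi^3/N.\tag{19}$$

**Step 4: proof of (c).** Choose $t$ by $s=xB\chi(t)^2$. Monotonicity in the level and Markov's inequality give
$$\mathbb E\,\mathbb P_H(S_{t_c}>s)\ge\mathbb P_{T_d}(S_t>(1+\delta)s)-\frac{\mathbb E\bar\Delta(t)}{\delta s}.$$
By (19), the last term times $\sqrt s$ is $O_{x,\delta}(Ks/N)$, which tends to zero. Apply Theorem 1(iii) and let $x,\delta\to0$. The mean of $\sqrt{Bs}\,\mathbb P_{H,v}(S_{t_c}>s)$ then has lower limit at least $\sqrt{2/\pi}$.

By (17), this variable is at most $\sqrt{2/\pi}+o(1)$ for every $(H,v)$. It therefore converges in probability.

**Step 5: a set of good origins.** Let $\theta=\min\{1/4,\,c\eta/K\}$, with $c$ a small absolute constant. If $\theta N\ge1$, apply Markov's inequality to $J$ at the level where $\chi^2=\theta N$. Both $J$ and $\chi$ are nondecreasing. So (18) and (8) show that, with probability at least $1-\eta$,
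$$\bar\beta(u)\le r(u)/64\quad\text{whenever }\chi(u)^2\le\theta N.\tag{20}$$

Fix such an $H$ and such a $u$, and write $\chi=\chi(u)$ and $r=r(u)$. We claim that there are absolute constants $a,c\in(0,1)$ and a set $\mathcal G$ of at least $n/4$ vertices such that, at level $u$,
$$\mathbb P_{H,v}\big(|R_H\cap\mathcal G|>aD\chi^2\big)\ge c/\chi\quad\text{for all }v\in\mathcal G.\tag{21}$$

For $\pi x=v$, put $k(v,w)=\sum_{y:\pi y=w}g(x,y)$. Since $g$ depends only on distance, $k$ is a weighted count of non-backtracking walks from $v$ to $w$. It is therefore symmetric, with row sums $r$.

Remove the vertices with $\beta(v)>r/8$. There are at most $n/8$ of them, so the total $k$-weight between the remaining vertices is at least $3rn/4$. Next, repeatedly remove any vertex whose weight to the remaining set is below $r/4$. Each such removal costs less than $r/2$. The final set $\mathcal G$ retains weight at least $rn/4$, so $|\mathcal G|\ge n/4$.

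For $v\in\mathcal G$, put $Z=|R_H\cap\mathcal G|$. The coupling gives
$$\mathbb EZ\ge k(v,\mathcal G)-\beta(v)\ge r/8\ge\kappa_0D\chi/8.$$
Since $Z\le DS$, Theorem 1 gives
$$\mathbb EZ^2\le CD^2\chi^3,\qquad \mathbb E(Z\wedge aD\chi^2)\le C\sqrt a\,D\chi.$$
For small $a$, it follows that $\mathbb E[Z;\,Z>aD\chi^2]\ge\kappa_0D\chi/16$. Cauchy–Schwarz now gives (21).

**Step 6: proof of (b).** First suppose that $\theta\Lambda<1$. Since $Dt\ge1/2$, each step draws a value below $t$ with probability at least $1-e^{-1/2}>e^{-1}$. So $\mathbb P_H(S_t>s)\ge e^{-s}\ge e^{-s/(\theta\Lambda)}$.

Now suppose that $\theta\Lambda\ge1$ and that (20) holds. Put $m=a\theta\Lambda$. For $1\le s\le m$, apply (21) at the level $u\le t$ with $a\chi(u)^2=s$. The event in (21) implies $S_H>s$, so $\mathbb P_H(S_t>s)\ge cs^{-1/2}$.

For $s>m$, take $u$ with $\chi^2=\chi(u)^2=\theta\Lambda$, and let $\mathcal G$ be the corresponding set. Since $\chi\le\chi(t)/2$, (4) gives $t-u\ge1/(2D\chi)$. Define
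$$t_j=t-2^{-j}(t-u),\qquad E_j=\{|R_H\cap\mathcal G|>Dm,\ S_H>2^jm\}.$$
Let $f_j$ be the minimum over $v\in\mathcal G$ of $\mathbb P_{H,v}(E_j)$ at level $t_j$. By (21), $f_0\ge c/\chi$.

An avalanche in $E_j$ enters $E_{j+1}$ as soon as a vertex of $R_H\cap\mathcal G$ launches another avalanche in $E_j$. So for $v\in\mathcal G$ and levels above $t_j$, equation (3) shows that $p=\mathbb P_{H,v}(E_{j+1})$ satisfies
$$p'\ge(f_j-p)\,Dmf_j.$$
Integrating up to $t_{j+1}$ gives
$$f_{j+1}\ge f_j\big(1-\exp(-a2^{-j-2}\chi f_j)\big).$$
Thus $w_j=\min\{1,\chi f_j\}$ satisfies $w_{j+1}\ge a2^{-j-3}w_j^2$. Hence $2^{-j}\log(1/w_j)$ is bounded, and $f_j\ge\chi^{-1}e^{-C2^j}$.

Choosing $j$ with $s\le2^jm<2s$ gives
$$\mathbb P_H(S_t>s)\ge\tfrac14\chi^{-1}e^{-2Cs/m}\ge\tfrac14\sqrt{a/s}\;e^{-2Cs/m}.$$
This completes the proof of Theorem 2. ∎

### 3. Density of connectivity

This part proves Theorem 3, by checking (1) with a constant that does not depend on the density.

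If $D>n/4$, then $N<4$. Part (c) is then empty, and the bound $e^{-s}$ from the last step gives (b). So assume $D\le n/4$.

**Short walks.** We use the coincidence count of Broder and Shamir [13], with a switching estimate in the manner of McKay [14]. Let $\ell\le n^{1/4}$, with $n$ large. Given the walk so far, $H$ is uniform among the $d$-regular graphs containing the set $F$ of traversed edges.

Suppose that $H$ also contains an edge $uw\notin F$. Choose an oriented edge $xy$ outside $F$, with $x\notin\mathcal N(u)$ and $y\notin\mathcal N(w)$. Replace $uw,xy$ by $ux,wy$. There are at least $nd-2|F|-2dD\ge nd/4$ choices, and each resulting graph arises in at most $d^2$ ways. Hence
$$\mathbb P(uw\in H\mid F\subset H)\le4d/n.$$
A step therefore reaches a specified vertex along a new edge with conditional probability at most $6/n$.

Call a step along a new edge to an already visited vertex a *coincidence*. A return to the start requires at least one. Two or more occur with probability at most $\binom\ell2(6\ell/n)^2\le18/n$.

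Suppose that a returning walk has exactly one coincidence. Then it follows a path of some length $b\ge0$, goes $j\ge1$ times around a cycle of some length $k\ge3$, and retraces the path. Thus $\ell=2b+jk$. The coincidence has a prescribed time and target. Each of the remaining $b+(j-1)k$ steps is prescribed and has probability at most $1/2$. Separating $j=1$ from $j\ge2$, these walks contribute at most
$$\frac6n\Big(\sum_{b\ge0}2^{-b}+\sum_{b\ge0}\sum_{k\ge3}2^{-b-k}\Big)=\frac{15}n.$$
So $\mathbb E\rho_\ell\le33/n$ for $\ell\le n^{1/4}$.

**Long walks.** Let $\lambda_*$ be the largest absolute value of a nontrivial adjacency eigenvalue. The following hold with probability tending to one:

- $\lambda_*\le2\sqrt{d-1}+o(1)$ for fixed $d$ [15];
- $\lambda_*\le C\sqrt d$ for $d\le n^{2/3}$ [16];
- $\lambda_*\le C\sqrt d$ for $n^{2/3}\le d\le n/2$ [17].

So the event $\mathcal E=\{\lambda_*\le0.99d\}$ has probability tending to one throughout our range of $d$.

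The matrices $A_\ell$ that count non-backtracking walks satisfy
$$\sum_{\ell\ge0}A_\ell z^\ell=(1-z^2)\big(1-zA+(d-1)z^2\big)^{-1}.$$
An eigenvalue $\lambda$ of $A$ thus gives an eigenvalue of $A_\ell$ of modulus at most $2(\ell+1)\mu^\ell$. Here $\mu$ is the largest modulus of a root of $x^2-\lambda x+d-1$.

If the roots are not real, then $\mu=\sqrt{d-1}$. Otherwise $\mu\le d-1$, and $|\lambda|=\mu+(d-1)/\mu\ge d\mu/(d-1)$. On $\mathcal E$, every nontrivial eigenvalue therefore has $\mu\le0.99(d-1)$. Hence, for large $n$ and $\ell>n^{1/4}$,
$$\rho_\ell=\frac{\operatorname{tr}A_\ell}{nd(d-1)^{\ell-1}}\le\frac1n+2(\ell+1)(0.99)^\ell\le\frac2n .$$

So $H$ conditioned on $\mathcal E$ satisfies (1) with $K=66$, and Theorem 2 applies.

**Circle with random links.** For fixed $d\ge3$, the edge-disjoint union of a random Hamilton cycle and a random $(d-2)$-regular graph is contiguous to the uniform $d$-regular graph [18]. This means that a sequence of events has probability tending to zero in one model exactly when it does in the other. Contiguity preserves convergence in probability, which gives (c). It also preserves tightness of the best constants in (b). This proves Theorem 3. ∎

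## IV. Conclusions and Discussions

The three tendencies proposed in [2] now take the following form.

1. *System size.* At $t_c$ on a random regular network, $\mathbb P(S>s)$ is of order $s^{-1/2}$ up to sizes of order $n/d$, and decays exponentially on that scale afterwards. This is the mixed shape reported for middle-sized systems.

2. *Density of connectivity.* The constants in these bounds do not depend on $d$. Raising the density therefore has the same effect as shrinking the system, all the way from cubic graphs to the complete graph.

3. *Type of connectivity.*

   a) Every nonamenable unimodular transitive network has avalanche exponent exactly $3/2$, however weak its expansion.

   b) The circle with random links has this power law too, contrary to the conclusion of [2]. The simulations there used $n=100$, so $N\le25$, and the threshold was not tuned to each network.

   c) One random shortcut per vertex gives the exponent $3/2$ for both the hexagonal and the square lattice, in the limit of large size.

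The exponent is established here for the tail $\mathbb P(S>s)$, and we do not claim asymptotics for individual probabilities $\mathbb P(S=s)$. On finite networks the lower bounds concern a uniformly chosen origin, while the upper bound holds for every origin. The method does not cover unmodified lattices, which are amenable, or sparsely rewired ones, which are not locally homogeneous.
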